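\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\kk}{\Bbbk}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\sExt}{\mathcal{E}xt}
\newcommand{\sEnd}{\mathcal{E}nd}
\newcommand{\sRHom}{\mathrm{R}\mathcal{H}om}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\Dbcoh}{D^b_{\!\mathrm{coh}}}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
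\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Varieties that occur in supports of admissible subcategories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to birational equivalence, which varieties occur as irreducible components of the support of an admissible subcategory of $\Dbcoh(X)$ when this support is smaller than $X$. They are the rational curves and all varieties of dimension at least two. In fact, for $n \geq 3$ every hypersurface in $\PP^n$ is part of the support of an exceptional torsion sheaf on a blow-up of $\PP^n$ in points. On a surface, in contrast, we show that every component of such a support is a smooth rational curve of negative self-intersection, which confirms an expectation of Pirozhkov. We also list all curves that are supports on irrational surfaces.
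\end{abstract}
\maketitle

\section{Introduction}

A semiorthogonal decomposition of the derived category of a smooth projective variety $X$ often has a component whose objects all live on a closed subset $Z \neq X$. This happens for blow-ups and standard flips. By a theorem of Kawatani and Okawa \cite{KO} it happens for every nontrivial decomposition as soon as $K_X$ is effective. So the problems of excluding and of classifying semiorthogonal decompositions both lead to a question posed by Pirozhkov in \cite[Sec.~8]{Pir25}: what can the support $Z$ of an admissible subcategory be?

The known results suggest that supports are very special. Those coming from birational contractions are uniruled. Pirozhkov proved that a one-dimensional irreducible component of $Z$ is a rational curve \cite[Thm.~6.5]{Pir25}. Later he showed that a component of any dimension has no generically finite morphism to an abelian variety, provided that it meets the other components in finitely many points \cite[Thm.~1.1]{Pir26}. His example of a non-uniruled support in \cite{Pir26} is an Enriques surface, which still has geometric genus zero.

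We show that the restriction on curves is the only restriction on the birational type of a positive-dimensional component.

\begin{theorem}\label{thm:main}
Let $V$ be an irreducible projective variety over an algebraically closed field $\kk$ of characteristic zero. The following are equivalent:
\begin{itemize}
\item $V$ is birational to an irreducible component of $\supp(\cA)$, where $X$ is a smooth projective variety and $\cA \subset \Dbcoh(X)$ is an admissible subcategory with $\supp(\cA) \neq X$;
\item $V$ is birational to an irreducible component of the support of an exceptional torsion sheaf on a smooth projective rational variety;
\item either $V$ is a rational curve, or $\dim V \geq 2$.
\end{itemize}
\end{theorem}

Thus abelian varieties and varieties of general type of dimension at least two all occur. In particular, the assumption on intersections in \cite[Thm.~1.1]{Pir26} cannot be dropped. Theorem~\ref{thm:main} follows from a more precise embedded statement.

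\begin{theorem}\label{thm:hypersurfaces}
Let $n \geq 3$.
\begin{itemize}
\item For any hypersurface $Z \subset \PP^n$, possibly reducible or non-reduced, there exist a blow-up $X \to \PP^n$ in finitely many distinct points outside $Z$, a prime divisor $Y' \subset X$ not contained in $Z$, and an exceptional sheaf on $X$ with support $Z \cup Y'$. Away from $Y'$ this sheaf is a line bundle on the scheme $Z$.
\item Let $Y \subset \PP^n$ be defined by the determinant of a general $d \times d$ matrix of linear forms. Then the strict transform of $Y$ in the blow-up of $\PP^n$ in suitable $(n-1)d^2+1$ points of $Y$ is the whole support of an exceptional sheaf.
\end{itemize}
\end{theorem}

For $n = 3$ the second claim gives smooth irreducible supports of general type with arbitrarily large geometric genus. A minimal K3 surface can also be the whole support, although its own derived category is indecomposable (Example~\ref{ex:k3}).

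Divisors on surfaces behave in the opposite way. It is shown in \cite[Thm.~8.13]{Pir25} that at least one component of a supporting curve has negative self-intersection, and \cite[Rem.~8.14]{Pir25} suggests that all of them do. We prove this and obtain a classification on irrational surfaces.

\begin{theorem}\label{thm:surfaces}
Let $X$ be a smooth projective surface, and let $Z \subset X$ be a reduced curve.
\begin{itemize}
\item If $Z$ is the support of an admissible subcategory, then every irreducible component of $Z$ is a smooth rational curve of negative self-intersection, and the $(-1)$-curves in $Z$ are pairwise disjoint.
\item Assume that $X$ is not rational. Then $Z$ is the support of an admissible subcategory if and only if each connected component of $Z$ either contracts to a smooth point, or is a whole fiber of a $\PP^1$-fibration of $X$ and has at least three irreducible components.
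\end{itemize}
\end{theorem}

The difficulty in Theorem~\ref{thm:hypersurfaces} is the group $H^{n-1}(\OO_Z)$. It contributes to the self-extensions of $\OO_Z$, and blowing up smooth points of $Z$ does not change it. We replace $\OO_Z$ by the cokernel $F$ of a square matrix of linear forms, which has no self-extensions in degrees at least two. It is classical that some multiple of the equation of $Z$ is the determinant of such a matrix \cite{Val, HUB}. The new point is that the matrix can be chosen so that every first-order deformation of $F$ moves the residual component of the determinant (Proposition~\ref{prop:detect}). These deformations can then be removed one at a time by blowing up points of that component. The underlying mechanism is that an obstructed deformation of the support cancels a class in higher cohomology. The same mechanism turns $\PP$-objects into spherical objects in the work of Huybrechts and Thomas \cite{HT}.

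The first claim of Theorem~\ref{thm:surfaces} comes from a statement about rigid torsion sheaves (Proposition~\ref{prop:rigid}). Negativity of their supports was known on weak del Pezzo surfaces \cite[Lem.~2.10]{CJ}, and rigid structure sheaves of divisors were studied in \cite{HP}. To treat all sheaves on all surfaces we use the Iyama--Wemyss classification of modifying modules \cite{IW}.

Our results concern supports only. We do not classify the subcategories themselves, and we do not decide whether a phantom can be supported on a curve. (A description of the subcategories on non-ruled surfaces is claimed in \cite{Kri}; we neither use nor recover it.) We also do not know whether an arbitrary variety of dimension at least two is birational to a \emph{whole} support. On rational surfaces we obtain only necessary conditions.

\textbf{Structure of the paper}. Section~\ref{sec:basics} collects the facts about supports that we take from \cite{Pir25}. In Section~\ref{sec:strict} we compute how the self-extensions of a sheaf change under the blow-up of a point. The main construction is in Section~\ref{sec:determinantal}, and Section~\ref{sec:exceptional} deduces Theorems~\ref{thm:main} and~\ref{thm:hypersurfaces} from it. Sections~\ref{sec:rigid} and~\ref{sec:surfaces} prove Theorem~\ref{thm:surfaces}; they are independent of Sections~\ref{sec:strict}--\ref{sec:exceptional}.

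\textbf{Notation}. The field $\kk$ is algebraically closed of characteristic zero. Functors are underived unless marked with $\mathrm{R}$ or $\mathrm{L}$. A sheaf $F$ is \emph{rigid} if $\Ext^1(F,F) = 0$, and \emph{exceptional} if $\RHom(F,F) \cong \kk$. A \emph{$\PP^1$-fibration} of a surface is a morphism onto a smooth curve with general fiber $\PP^1$.

\section{Supports of admissible subcategories}\label{sec:basics}

Let $X$ be a smooth projective variety. A strictly full triangulated subcategory $\cA \subset \Dbcoh(X)$ is \emph{admissible} if its inclusion has both adjoints. Its \emph{support} $\supp(\cA)$ is the union of the supports of its objects; this is a closed subset of $X$. An exceptional sheaf $F$ generates an admissible subcategory with support $\supp(F)$.

If $g\colon X' \to X$ is a birational morphism of smooth projective varieties, then $\mathrm{L}g^*$ is fully faithful. A point lies in the support of an object exactly when the derived fiber there is nonzero. Hence $\mathrm{L}g^*\cA$ is an admissible subcategory with support $g^{-1}(\supp(\cA))$.

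For the rest of this section assume that $Z := \supp(\cA)$ is not equal to $X$. For a closed point $p \in X$ we write
\begin{equation}\label{eq:projection}
B_p \to \OO_p \to A_p \to B_p[1], \qquad A_p \in \cA, \quad B_p \in {}^\perp\cA,
\end{equation}
for the projection triangle of the skyscraper sheaf.

\begin{lemma}[{\cite[Lem.~3.8, 3.10, 3.12]{Pir25}}]\label{lem:points}
If $p \notin Z$, then $A_p = 0$. If $p \in Z$, then $p$ is a non-isolated point of $\supp(A_p)$. In both cases the class of $A_p$ in $K_0(\cA)$ is zero.
\end{lemma}

The last claim comes from the proof of \cite[Lem.~3.12]{Pir25}. To see it directly, take a smooth curve through $p$ not contained in $Z$. On this curve $p$ is linearly equivalent to a divisor disjoint from $Z$, and the points of that divisor project to zero.

\begin{theorem}[{\cite[Thm.~6.5]{Pir25}}]\label{thm:rational}
Every one-dimensional irreducible component of $Z$ has geometric genus zero.
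\end{theorem}

The remaining two statements are used only in Section~\ref{sec:surfaces}.

\begin{lemma}[{\cite[Lem.~8.12]{Pir25}}]\label{lem:ext1}
Let $X$ be a surface, and let $A, B \in \Dbcoh(X)$ satisfy $\RHom(B,A) = 0$. Then $\Ext^1(\mathcal{H}^i(B), \mathcal{H}^j(A)) = 0$ for all $i$ and $j$.
\end{lemma}

\begin{proposition}\label{prop:base}
Assume that $Z$ is a curve, and let $Z_1$ be a connected component of $Z$. Let $R$ be an effective divisor on $X$ such that $(K_X - R) \cdot C \geq 0$ for all irreducible components $C \subset Z_1$. Then $Z_1 \subset \supp(R)$.
\end{proposition}

\begin{proof}
Suppose that $p \in Z_1$ is not in $\supp(R)$. By \cite[Prop.~5.11, Lem.~4.5]{Pir25} there is an infinitesimal thickening $\widetilde{Z}$ of $Z$ such that, for each $M \in \Pic^0(\widetilde{Z})$, all sections of $K_X|_{\widetilde{Z}} \otimes M$ vanish at $p$. On the other hand, the first step in the proof of \cite[Thm.~7.2]{Pir25} shows the following: a line bundle on a thickened curve with non-negative degrees on all components has a $\Pic^0$-twist with a section not vanishing at $p$. Apply this to $K_X - R$ on the thickening of $Z_1$. Multiply the section by the equation of $R$ and extend it by zero to the other connected components of $\widetilde{Z}$. The result does not vanish at $p$, a contradiction.
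\end{proof}

\section{Strict transforms of sheaves}\label{sec:strict}

In this section $X$ is a smooth projective variety of dimension $n \geq 2$, and $F$ is a coherent sheaf on $X$.

\begin{definition}
A closed point $p \in \supp(F)$ is \emph{ordinary} if in a neighborhood of $p$ the sheaf $F$ is isomorphic to $\OO_D$ for a smooth divisor $D$.
\end{definition}

Near an ordinary point the sheaf $\sExt^1(F,F) \cong \OO_D(D)$ is a line bundle on $D$. So there is an evaluation map
\[ \mathrm{ev}_p \colon \Ext^1(F,F) \to H^0(X, \sExt^1(F,F)) \to \sExt^1(F,F) \otimes \OO_p \cong \kk. \]

Let $\sigma\colon X' \to X$ be the blow-up of an ordinary point $p$. Denote the exceptional divisor by $E \cong \PP^{n-1}$ and the strict transform of $D$ by $D'$. Then $\mathrm{L}\sigma^*F$ is a sheaf, isomorphic to $\OO_{D'+E}$ near $E$. The \emph{strict transform} $F'$ of $F$ is the quotient of $\sigma^*F$ by the subsheaf of sections supported on $E$. It is isomorphic to $\OO_{D'}$ near $E$. Since $D' \cap E$ is a hyperplane in $E$, we have an exact sequence
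\begin{equation}\label{eq:strict}
0 \to \OO_E(-1) \to \sigma^*F \to F' \to 0.
\end{equation}

\begin{lemma}\label{lem:strict}
There is a distinguished triangle
\[ \RHom(F',F') \to \RHom(F,F) \to \kk[-1] \to \RHom(F',F')[1]. \]
The first map commutes with restriction to $X' \setminus E = X \setminus \{p\}$. The second map induces a nonzero multiple of $\mathrm{ev}_p$ on $\Ext^1(F,F)$.
\end{lemma}

\begin{proof}
We apply $\mathrm{R}\sigma_* \sRHom(-,F')$ to \eqref{eq:strict}. Since $\mathrm{R}\sigma_*\OO_E(-1) = 0$, we have $\mathrm{R}\sigma_*F' \cong F$. By adjunction the middle term gives $\sRHom(F,F)$. The derived dual of $\OO_E(-1) \cong \OO_E(E)$ is $\OO_E[-1]$, so
\[ \sRHom(\OO_E(-1), F') \cong \OO_{E \cap D'}[-1]. \]
As $E \cap D' \cong \PP^{n-2}$, the pushforward of this object is $\OO_p[-1]$. We get a distinguished triangle
\begin{equation}\label{eq:sheaftriangle}
\mathrm{R}\sigma_*\sRHom(F',F') \to \sRHom(F,F) \to \OO_p[-1]
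\end{equation}
on $X$, whose first map is the natural identification away from $p$. Taking derived global sections gives the triangle in the statement.

It remains to identify the second map. Over a small neighborhood of $p$ the complex $\sRHom(F',F')$ has cohomology sheaves $\OO_{D'}$ in degree $0$ and $\OO_{D'}(D') \cong \OO_{D'}(-E)$ in degree $1$. Neither has higher direct images under the blow-up $D' \to D$. So the first term of \eqref{eq:sheaftriangle} has no cohomology in degree $2$ near $p$, and the map $\sExt^1(F,F) \to \OO_p$ is surjective. A surjection from a line bundle on $D$ to $\OO_p$ is the evaluation at $p$, up to a nonzero scalar.
\end{proof}

\begin{proposition}\label{prop:rigidify}
Let $\Omega \subset \supp(F)$ be an open subset consisting of ordinary points. Assume that:
\begin{itemize}
\item $\Hom(F,F) = \kk$, and $\Ext^i(F,F) = 0$ for $i \geq 2$;
\item the map $\Ext^1(F,F) \to H^0(\Omega, \sExt^1(F,F))$ is injective.
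\end{itemize}
Put $N = \dim \Ext^1(F,F)$. Then there are $N$ distinct points of $\Omega$ such that the strict transform of $F$ under their blow-up is exceptional.
\end{proposition}

\begin{proof}
We use induction on $N$; the case $N = 0$ is trivial. If $N > 0$, a nonzero class in $\Ext^1(F,F)$ defines a nonzero section of a line bundle on the smooth scheme $\Omega$. Hence $\mathrm{ev}_p \neq 0$ for some $p \in \Omega$. Blow up this point. By Lemma~\ref{lem:strict} we have $\Ext^i(F',F') \cong \Ext^i(F,F)$ for $i \neq 1$, while $\Ext^1(F',F') \cong \ker(\mathrm{ev}_p)$ has dimension $N-1$. The subset $\Omega \setminus \{p\}$ is dense in $\Omega$, and these identifications commute with restriction to it. So $F'$ and $\Omega \setminus \{p\}$ again satisfy the assumptions.
\end{proof}

\section{Determinantal hypersurfaces with a prescribed component}\label{sec:determinantal}

In this section we construct sheaves on $P := \PP^n$, $n \geq 3$, to which Proposition~\ref{prop:rigidify} applies. For background on determinantal hypersurfaces see \cite{Bea}.

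Let $Z \subset P$ be an effective divisor of degree $e > 0$. The Koszul resolution of $\OO_Z$ gives
\begin{equation}\label{eq:acm}
\begin{aligned}
H^0(\OO_Z(j)) &= 0 && \text{for } j < 0,\\
H^i(\OO_Z(j)) &= 0 && \text{for } 0 < i < n-1 \text{ and all } j,\\
H^{n-1}(\OO_Z(j)) &= 0 && \text{for } j \geq e-n.
\end{aligned}
\end{equation}
Put $S = \OO_Z(e+1)$, $W = H^0(S)$ and $d = \dim W$. Note that $d = \binom{e+1+n}{n} - (n+1) > e$. Define $M$ by the exact sequence
\begin{equation}\label{eq:M}
0 \to M \to W \otimes \OO_P \to S \to 0.
\end{equation}
Locally $S$ has projective dimension at most one, so $M$ is a vector bundle. It has rank $d$ and determinant $\OO_P(-e)$.

We also allow the degenerate case $Z = \emptyset$. In this case $e = 0$ and $S = 0$, the space $W$ has any dimension $d > 0$, and $M = W \otimes \OO_P$.

\begin{lemma}\label{lem:gg}
The bundle $M(1)$ is globally generated.
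\end{lemma}

\begin{proof}
We may assume that $Z \neq \emptyset$. The choice of $W$ gives $H^1(M) = 0$. For $2 \leq i \leq n$ the sequence \eqref{eq:M} gives an exact sequence
\[ H^{i-1}(\OO_Z(e+2-i)) \to H^i(M(1-i)) \to W \otimes H^i(\OO_P(1-i)). \]
The last term is zero, and the first one is zero by \eqref{eq:acm}. So $M$ is $1$-regular in the sense of Castelnuovo and Mumford.
\end{proof}

For a morphism $\psi\colon \OO_P(-1)^{\oplus d} \to M$, denote by $\varphi\colon \OO_P(-1)^{\oplus d} \to W \otimes \OO_P$ its composition with the inclusion in \eqref{eq:M}. Thus $\varphi$ is a $d \times d$ matrix of linear forms.

\begin{lemma}\label{lem:general}
A general $\psi$ has the following properties.
\begin{enumerate}
\item The zero scheme $Y$ of $\det\psi$ is a hypersurface of degree $d-e > 0$, and it has no common components with $Z$.
\item The locus $\Sigma \subset P$ where $\psi$ has corank at least $2$ has codimension at least $4$ in $P$. The scheme $Y \setminus \Sigma$ is smooth.
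\item The locus of points of $Z$ where $\varphi$ has corank at least $2$ has codimension at least $2$ in $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $H = \Hom(\OO_P(-1)^{\oplus d}, M)$. By Lemma~\ref{lem:gg} the evaluation map from $H \times P$ to the total space of $M(1)^{\oplus d}$ is a surjection of vector bundles. In particular it is smooth. A general $\psi$ is therefore invertible at any finite set of points given in advance, which proves (1).

Square matrices of corank at least $2$ have codimension $4$. Away from them the hypersurface $\det = 0$ is smooth. The same holds for the preimages of these loci in $H \times P$. So (2) follows from a dimension count and generic smoothness for the projection to $H$.

For $p \in Z$ the map of fibers $M|_p \to W$ has cokernel $S|_p \cong \kk$, so its image $W_p$ has dimension $d-1$. The linear map $H \to \Hom(\kk^d, W_p)$ given by $\psi \mapsto \varphi|_p$ is surjective. The non-surjective elements of $\Hom(\kk^d, W_p)$ have codimension $2$. A dimension count in $H \times Z$ gives (3).
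\end{proof}

Fix such a $\psi$, and put $G = \coker\psi$ and $F = \coker\varphi$. We have exact sequences
\begin{gather}
0 \to \OO_P(-1)^{\oplus d} \xrightarrow{\varphi} W \otimes \OO_P \to F \to 0, \label{eq:resF}\\
0 \to G \to F \to S \to 0. \label{eq:GFS}
\end{gather}
The divisor of $\det\varphi$ is $Z + Y$, so $\supp(F) = Z \cup Y$.

Put $P^\circ = P \setminus \Sigma$ and $Y^\circ = Y \setminus \Sigma$. Near a point where a square matrix has corank one, its cokernel is isomorphic to the quotient of the structure sheaf by the determinant. Hence $G|_{P^\circ}$ is a line bundle on $Y^\circ$, and all points of $\Omega := Y^\circ \setminus Z$ are ordinary points of $F$.

\begin{lemma}\label{lem:Ycohomology}
We have $H^0(Y^\circ, \OO) = \kk$ and $H^1(Y^\circ, \OO) = 0$. The hypersurface $Y$ is reduced and irreducible.
\end{lemma}

\begin{proof}
Since $\Sigma$ has codimension at least $4$, for every vector bundle $\mathcal{V}$ on $P$ we have
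\begin{equation}\label{eq:depth}
H^i_\Sigma(P, \mathcal{V}) = 0 \quad \text{for } i \leq 3.
\end{equation}
So $H^i(P, \OO(j)) \cong H^i(P^\circ, \OO(j))$ for $i \leq 2$. Since $n \geq 3$, these groups vanish for $i = 1,2$. The first two claims now follow from the sequence $0 \to \OO(e-d) \to \OO \to \OO_Y \to 0$ restricted to $P^\circ$. In particular $Y^\circ$ is connected. It is also smooth and dense in the hypersurface $Y$, so $Y$ is integral.
\end{proof}

The next proposition is the core of the construction.

\begin{proposition}\label{prop:detect}
The sheaf $F$ has the following properties:
\begin{itemize}
\item $\Hom(F,F) = \kk$, $\dim\Ext^1(F,F) = (n-1)d^2+1$, and $\Ext^i(F,F) = 0$ for $i \geq 2$;
\item the map $\Ext^1(F,F) \to H^0(\Omega, \sExt^1(F,F))$ is injective.
\end{itemize}
\end{proposition}

\begin{proof}
\emph{Step 1: higher self-extensions.} By \eqref{eq:resF} the object $\sRHom(F,F)$ is represented by a complex
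\[ \OO_P(-1)^{\oplus d^2} \to \OO_P^{\oplus 2d^2} \to \OO_P(1)^{\oplus d^2} \]
in degrees $-1$, $0$, $1$. Its terms have no higher cohomology. Therefore $\Ext^i(F,F) = 0$ for $i \geq 2$, and
\begin{equation}\label{eq:chi}
\dim\Hom(F,F) - \dim\Ext^1(F,F) = 2d^2 - (n+1)d^2 = -(n-1)d^2.
\end{equation}

\emph{Step 2: reduction to the subsheaf $G$.} We have $\sRHom(S, \OO_P) \cong \OO_Z(-1)[-1]$, and hence
\[ \Ext^i(S, \OO_P(j)) \cong H^{i-1}(\OO_Z(j-1)). \]
By \eqref{eq:acm} this group vanishes for $j \leq 0$ and $i \leq 2$; here we use that $n \geq 3$. The resolution \eqref{eq:resF} then gives $\Hom(S,F) = \Ext^1(S,F) = 0$. By \eqref{eq:GFS} the restriction maps $\Ext^i(F,F) \to \Ext^i(G,F)$ are injective for $i = 0,1$.

\emph{Step 3: removing $\Sigma$.} Both $G$ and $F$ have two-term locally free resolutions. So $\sRHom(G,F)$ is represented by a complex of vector bundles in degrees $-1$, $0$, $1$. By \eqref{eq:depth} its hypercohomology with supports in $\Sigma$ vanishes in degrees at most $2$. Together with Step~2 this gives injections
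\begin{equation}\label{eq:inject}
\Ext^i_P(F,F) \hookrightarrow \Ext^i_{P^\circ}(G,F), \qquad i = 0,1.
\end{equation}

\emph{Step 4: passing to local extensions.} From now on we work on $P^\circ$. By Lemma~\ref{lem:general}(1) a local equation of $Y$ is a non-zero-divisor on $S$. It annihilates $G$, so $\sHom(G,S) = 0$. Hence
\[ \sHom(G,F) \cong \sHom(G,G) \cong \OO_{Y^\circ}. \]
By Lemma~\ref{lem:Ycohomology} we get $\Hom_{P^\circ}(G,F) = \kk$. So $\Hom(F,F) = \kk$ by \eqref{eq:inject}, and \eqref{eq:chi} completes the proof of the first claim. The same lemma gives $H^1(P^\circ, \sHom(G,F)) = 0$. The local-to-global spectral sequence and \eqref{eq:inject} then give an injection
\begin{equation}\label{eq:inject2}
\Ext^1_P(F,F) \hookrightarrow H^0(P^\circ, \sExt^1(G,F)).
\end{equation}

\emph{Step 5: the sheaf $\sExt^1(G,F)$ is torsion-free on $Y^\circ$.} Locally $G \cong \OO_Y$, so this sheaf is locally isomorphic to $F \otimes \OO_Y$. Since an equation of $Y$ is a non-zero-divisor on $S$, restricting \eqref{eq:GFS} to $Y$ gives an exact sequence
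\[ 0 \to G \to F \otimes \OO_Y \to S \otimes \OO_Y \to 0. \]
The last term is a line bundle on the complete intersection $Z \cap Y$, which has no embedded points. So an associated point of $F \otimes \OO_Y$ is either the generic point of $Y$ or a generic point $\zeta$ of $Z \cap Y$. Such a point $\zeta$ has codimension one in $Z$. By Lemma~\ref{lem:general}(3) the matrix $\varphi$ has corank one at $\zeta$. Thus $F_\zeta \cong \OO_{Z+Y,\zeta}$ and $(F \otimes \OO_Y)_\zeta \cong \OO_{Y,\zeta}$. So $\zeta$ is not an associated point, which proves the claim of this step.

To finish, note that $G \to F$ is an isomorphism away from $Z$. If a class in $\Ext^1(F,F)$ has zero image in $H^0(\Omega, \sExt^1(F,F))$, then its image under \eqref{eq:inject2} vanishes on the dense open subset $\Omega \subset Y^\circ$. By Step~5 this image is zero, and hence so is the class.
\end{proof}

\begin{remark}
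For $n = 2$ the vanishing in Step~2 fails, and so does Lemma~\ref{lem:Ycohomology}. Deformations coming from $H^1(\OO_{Z+Y})$ do not move the support, so Lemma~\ref{lem:strict} cannot remove them. These are the deformations behind Theorem~\ref{thm:rational}.
\end{remark}

\section{Exceptional sheaves with prescribed support}\label{sec:exceptional}

\begin{proof}[Proof of Theorem~\ref{thm:hypersurfaces}]
For the first claim apply the construction of Section~\ref{sec:determinantal} to $Z$. By Propositions~\ref{prop:detect} and~\ref{prop:rigidify} there are $(n-1)d^2+1$ distinct points of $\Omega = Y^\circ \setminus Z$ such that the strict transform $F'$ of $F$ under their blow-up is exceptional. The blow-up is an isomorphism over a neighborhood of $Z$. The support of $F'$ is $Z \cup Y'$, where $Y'$ is the strict transform of the integral hypersurface $Y$. Away from $Y'$ the sheaf $F'$ is isomorphic to $S = \OO_Z(e+1)$.

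The second claim is the same argument in the case $Z = \emptyset$. There $\varphi = \psi$ is a general $d \times d$ matrix of linear forms, and $\supp(F) = Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The second condition implies the first, since an exceptional sheaf generates an admissible subcategory with the same support. The first implies the third by Lemma~\ref{lem:points} and Theorem~\ref{thm:rational}.

Assume the third condition. If $V$ is a rational curve, take the structure sheaf of the $(-1)$-curve on the blow-up of $\PP^2$ in a point. If $\dim V \geq 2$, then $V$ is birational to an integral hypersurface $Z \subset \PP^n$ with $n = \dim V + 1 \geq 3$. Theorem~\ref{thm:hypersurfaces} gives the required sheaf.
\end{proof}

\begin{remark}
We may pull the exceptional sheaf back to a log resolution of its support. Locally it is the cokernel of an injective square matrix, so the derived pullback is again a sheaf. Hence in Theorem~\ref{thm:main} the support can be taken to be a simple normal crossings divisor, and the component birational to $V$ to be smooth. For an abelian variety $V$ this is consistent with \cite[Thm.~1.1]{Pir26}, because that component meets the others in a set of positive dimension.
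\end{remark}

For $n = 3$ the locus $\Sigma$ is empty. So the second claim of Theorem~\ref{thm:hypersurfaces} produces supports that are blow-ups of smooth surfaces of degree $d$ in $\PP^3$. They have geometric genus $\binom{d-1}{3}$ and are of general type for $d \geq 5$. Blowing up a curve instead of points, one can also keep the surface minimal.

\begin{example}\label{ex:k3}
Let $Z = \{f = 0\} \subset \PP^3$ be a smooth quartic containing two disjoint lines $\ell$ and $\ell'$, for instance the Fermat quartic. Let $g$ be a general quartic form vanishing on $\ell$. It cuts out on $Z$ a divisor $\ell + \Gamma$, and $\Gamma$ is smooth by Bertini's theorem. Let $X$ be the blow-up of $\PP^3$ along $\Gamma$. The strict transform of $Z$ is isomorphic to $Z$, and its normal bundle is $\OO_Z(\ell)$. We claim that $F = \OO_Z(\ell')$ is an exceptional sheaf on $X$.

The local-to-global spectral sequence for $\Ext^\bullet(F,F)$ has three nonzero terms, each one-dimensional: $H^0(\OO_Z)$, $H^0(\OO_Z(\ell))$ and $H^2(\OO_Z)$. They lie in total degrees $0$, $1$ and $2$. So it suffices to prove that $\Ext^1(F,F) = 0$. A nonzero class would define an extension of the line bundle $\OO_Z(\ell')$ to the nontrivial first-order deformation of $Z$ in $X$. After rescaling $\varepsilon$, this deformation maps isomorphically onto the quartic $\{f + \varepsilon g = 0\}$. Since $H^1(\OO_Z(\ell')) = 0$, the line $\ell'$ would deform inside that quartic. Then $g|_{\ell'}$ would lie in the image of the map
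\[ df\colon H^0(N_{\ell'/\PP^3}) \to H^0(\OO_{\ell'}(4)) \]
from a four-dimensional space to a five-dimensional one. But $\ell$ and $\ell'$ are disjoint, so $g|_{\ell'}$ is a general element of the target. This proves the claim.
\end{example}

\section{Rigid sheaves supported on curves}\label{sec:rigid}

We now turn to surfaces. The first step is a local normal form.

\begin{lemma}\label{lem:smith}
Let $R = \kk[[x,y]]$, and let $M$ be a nonzero finitely generated torsion $R$-module. Assume that $\Ext^1_R(M,M)$ has no nonzero submodules of finite length. Then
\[ M \cong R/(g_1) \oplus \dots \oplus R/(g_r) \]
for nonzero non-units $g_1 \mid g_2 \mid \dots \mid g_r$.
\end{lemma}

\begin{proof}
We first show that the maximal finite length submodule $T \subset M$ is zero. Put $N = M/T$; it has projective dimension at most one. The module $\Ext^1(M,T)$ has finite length, so it maps to zero in $\Ext^1(M,M)$. Hence the connecting map $\Hom(M,N) \to \Ext^1(M,T)$ is surjective. Its composition with the restriction $\Ext^1(M,T) \to \Ext^1(T,T)$ factors through $\Hom(T,N) = 0$. So this restriction is zero. It is also surjective, because $\Ext^2(N,T) = 0$. Thus $\Ext^1(T,T) = 0$. The Euler pairing vanishes on $R$-modules of finite length, so $\Hom(T,T) = 0$ and $T = 0$.

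Choose a nonzero $f \in R$ annihilating $M$, with prime factorization $f = f_1 \cdots f_m$. Then $M$ is a maximal Cohen--Macaulay module over $R/(f)$. The module $\Ext^1_{R/(f)}(M,M)$ embeds into $\Ext^1_R(M,M)$, so it has no nonzero submodules of finite length either.

Put $Q = R[[u,v]]/(f-uv)$. For $I \subset \{1,\dots,m\}$ write $f_I = \prod_{i \in I} f_i$. Kn\"orrer periodicity \cite{Kno} is an $R$-linear exact equivalence between the stable categories of maximal Cohen--Macaulay modules over $R/(f)$ and over $Q$. It takes $R/(f_I)$ to the ideal $(u,f_I)$. A maximal Cohen--Macaulay $Q$-module $L$ is \emph{modifying} if $\Ext^1_Q(L,L)$ has no nonzero submodules of finite length. By \cite[Thm.~5.1]{IW}, which allows repeated factors $f_i$, the modifying modules that contain $Q$ as a summand and have no repeated summands are exactly
\[ Q \oplus (u,f_{I_1}) \oplus \dots \oplus (u,f_{I_s}), \qquad \emptyset \subsetneq I_1 \subsetneq \dots \subsetneq I_s \subsetneq \{1,\dots,m\}. \]
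Apply this to the indecomposable summands of $Q \oplus L$, where $L$ corresponds to $M$. By the Krull--Schmidt theorem, $M$ is a direct sum of copies of $R/(f_{I_1}), \dots, R/(f_{I_s})$ and $R/(f)$.
\end{proof}

\begin{proposition}\label{prop:rigid}
Let $F$ be a rigid sheaf with one-dimensional support on a smooth projective surface $X$. Then every irreducible component of $\supp(F)$ is a smooth rational curve of negative self-intersection. Moreover, the $(-1)$-curves in $\supp(F)$ are pairwise disjoint.
\end{proposition}

\begin{proof}
By Serre duality we also have $\Ext^1(F, F \otimes K_X) = 0$. Sheaves supported on a curve have no $H^2$. So the local-to-global spectral sequence gives
\begin{equation}\label{eq:vanishing}
H^0(\sExt^1(F,F)) = 0, \qquad H^1(\sEnd(F)) = 0, \qquad H^1(\sEnd(F) \otimes K_X) = 0.
\end{equation}
For the same reason, the last two vanishings pass to all quotient sheaves of $\sEnd(F)$. By the first one, $\sExt^1(F,F)$ has no nonzero subsheaves of finite length. So Lemma~\ref{lem:smith} applies at each point $q \in \supp(F)$, with $R = \widehat{\OO}_{X,q}$, and gives
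\begin{equation}\label{eq:localform}
\widehat{F}_q \cong R/(g_1) \oplus \dots \oplus R/(g_r), \qquad g_1 \mid \dots \mid g_r.
\end{equation}
In particular, $\supp(F)$ has no isolated points.

Let $C \subset \supp(F)$ be an irreducible component with ideal sheaf $\mathcal{I}$. Let $a$ be the least integer such that $\mathcal{I}^a$ annihilates $F$ at the generic point of $C$. Define $V_C$ to be the quotient of the $\OO_C$-module $\mathcal{I}^{a-1}F/\mathcal{I}^aF$ by its torsion. We claim that $V_C$ is locally free, even at the singular points of $C$.

Let $h \in R$ be an equation of $C$ at a point $q \in C$; it is reduced. For each prime factor $\pi$ of $h$, the discrete valuation ring $R_{(\pi)}$ is an extension of $\OO_{X,C}$ with the same uniformizer. So the non-decreasing sequence $\operatorname{ord}_\pi(g_1), \dots, \operatorname{ord}_\pi(g_r)$ consists of the lengths of the cyclic summands of $F$ at the generic point of $C$, preceded by zeros. It is therefore the same for all $\pi$. Thus $g_j = h^{a_j}g_j'$, where $g'_j$ is coprime to $h$ and $a_1 \leq \dots \leq a_r = a$. The contribution of $R/(g_j)$ to $\mathcal{I}^{a-1}F/\mathcal{I}^aF$ has finite length if $a_j < a$, and is isomorphic to $R/(h)$ if $a_j = a$. This proves the claim.

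Endomorphisms of $F$ act on $V_C$, so there is a homomorphism of sheaves of algebras
\[ \rho_C\colon \sEnd(F) \to \sEnd(V_C). \]
It is surjective at the generic point of $C$, by the structure of modules over a discrete valuation ring. Since $V_C$ is locally free, we may compose $\rho_C$ with the trace $\sEnd(V_C) \to \OO_C$. The composition sends the identity to $\operatorname{rk} V_C \neq 0$, so $\OO_C$ is a quotient of $\sEnd(F)$. By \eqref{eq:vanishing} we get
\[ H^1(\OO_C) = 0 \quad\text{and}\quad H^1(K_X|_C) = 0. \]
The first vanishing means that $C \cong \PP^1$. The second then gives $K_X \cdot C \geq -1$, that is, $C \cdot C \leq -1$.

Finally, suppose that two distinct $(-1)$-curves $C, C' \subset \supp(F)$ meet at a point $q$. Let $\mathcal{J}$ be the image of
\[ (\rho_C, \rho_{C'})\colon \sEnd(F) \to \sEnd(V_C) \oplus \sEnd(V_{C'}). \]
It has finite colength $c$. The bundles $\sEnd(V_C)$ and $\sEnd(V_{C'})$ have degree zero, so their twists by $K_X$ have Euler characteristic zero. Hence $\chi(\mathcal{J} \otimes K_X) = -c$. Since $H^1(\mathcal{J} \otimes K_X) = 0$, we get $c = 0$, and the map is surjective.

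Let $\epsilon \in \End(\widehat{F}_q)$ be the projector onto the last summand in \eqref{eq:localform}. It acts with rank one on the completions of both $V_C$ and $V_{C'}$. By surjectivity, the ring $\epsilon \End(\widehat{F}_q) \epsilon \cong R/(g_r)$ maps onto $\widehat{\OO}_{C,q} \times \widehat{\OO}_{C',q}$. This is impossible, because $R/(g_r)$ is local.
\end{proof}

\section{Supports on surfaces}\label{sec:surfaces}

The following lemma refines the argument in the proof of \cite[Thm.~8.13]{Pir25}, where a rigid sheaf is found among the cohomology sheaves of $A_p$.

\begin{lemma}\label{lem:rigidsupport}
Let $X$ be a smooth projective surface, and let $\cA \subset \Dbcoh(X)$ be an admissible subcategory whose support is a curve $Z$. Then there is a rigid sheaf on $X$ with support $Z$.
\end{lemma}

\begin{proof}
Let $C \subset Z$ be an irreducible component, and let $p \in C$ be a point lying on no other component. By Lemma~\ref{lem:points} the support of $A_p$ contains $C$. The alternating sum of the lengths of the cohomology sheaves at the generic point of $C$ defines a homomorphism $K_0(\cA) \to \mathbb{Z}$. By the same lemma it vanishes on $A_p$. So at least two cohomology sheaves of $A_p$ contain $C$ in their support.

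The sheaf $\OO_p$ has length one. So in the long exact sequence of \eqref{eq:projection} the map $\mathcal{H}^i(A_p) \to \mathcal{H}^{i+1}(B_p)$ fails to be an isomorphism for only one $i$. Hence there is a sheaf $F_C$ with $C \subset \supp(F_C) \subset Z$ which is a cohomology sheaf both of an object of $\cA$ and of an object of ${}^\perp\cA$. By Lemma~\ref{lem:ext1} we have $\Ext^1(F_C, F_{C'}) = 0$ for all components $C$ and $C'$, equal or not. The sheaf $\bigoplus_C F_C$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:surfaces}]
The first claim follows from Lemma~\ref{lem:rigidsupport} and Proposition~\ref{prop:rigid}. For the second claim assume that $X$ is not rational. Then either a positive multiple of $K_X$ is effective, or $X$ has a $\PP^1$-fibration over a curve of positive genus.

\emph{Necessity.} Let $Z$ be the support of an admissible subcategory, and let $Z_1 \subset Z$ be a connected component. In the fibered case $Z_1$ lies in a fiber, since its components are rational. A fiber with one component has self-intersection zero, and a fiber with two components is a pair of intersecting $(-1)$-curves. So by the first claim, if $Z_1$ is a whole fiber, then it has at least three components.

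Assume now that $Z_1$ is not a whole fiber. Contract $(-1)$-curves contained in $Z_1$ and in its successive images for as long as possible. We get a birational morphism $g\colon X \to X_0$ onto a smooth projective surface such that $g(Z_1)$ contains no $(-1)$-curves.

Every irreducible curve $C \subset g(Z_1)$ satisfies $K_{X_0} \cdot C \geq 0$. Indeed, otherwise the adjunction formula gives $C \cdot C \geq 0$, so $C$ is a nef curve of negative canonical degree. This is impossible if a positive multiple of $K_{X_0}$ is effective. In the fibered case it is impossible because $C$ is a component of a reducible fiber.

Write $K_X = g^*K_{X_0} + R$, where $R$ is effective and $g$-exceptional. Proposition~\ref{prop:base} gives $Z_1 \subset \supp(R)$. So $g$ contracts $Z_1$ to a smooth point.

\emph{Sufficiency.} Admissible subcategories with disjoint supports are completely orthogonal, so their direct sum is admissible. We may therefore assume that $Z$ is connected. Suppose that $Z$ is the exceptional locus of a birational morphism $g$ onto a smooth surface. Then the kernel of $\mathrm{R}g_*$ is admissible by Orlov's blow-up formula \cite{Orl}. It is supported on $Z$ and contains $\OO_C(-1)$ for every component $C \subset Z$. So its support is exactly $Z$.

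Suppose that $Z$ is a fiber with at least three components. Contract $(-1)$-curves in it until three components remain. Supports pull back to their full preimages, so it is enough to treat the resulting fiber. It is a chain with self-intersections $(-1,-2,-1)$ or $(-2,-1,-2)$.

As in \cite[Ex.~8.15]{Pir25}, we use the spherical twist $T_C$ in the structure sheaf of a $(-2)$-curve $C$, which is an autoequivalence by \cite{ST}. If a sheaf $F$ satisfies $\RHom(\OO_C, F) \cong \kk[-1]$, then $T_C(F)$ is an extension of $\OO_C$ by $F$. Its support is $C \cup \supp(F)$. For the chain $E_1, C, E_2$ of type $(-1,-2,-1)$, the sheaves $T_C(\OO_{E_1})$ and $T_C(\OO_{E_2})$ form an exceptional pair, and their supports cover the fiber. For the chain $C_1, E, C_2$ of type $(-2,-1,-2)$, the support of the exceptional sheaf $T_{C_1}T_{C_2}(\OO_E)$ is the whole fiber.
\end{proof}

\end{document}
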